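\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{{\mathbb F}_{q^n}}
\newcommand{\FB}{{\mathbb F}_q}
\newcommand{\FP}{{\mathbb F}_p}
\newcommand{\E}{{\mathbb E}}
\newenvironment{proof}{\begin{trivlist}\item[]{\em Proof. }}%
{\samepage\hfill$\diamond$\end{trivlist}}
\title{Forcing linear translators via permutations of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask for how many $\gamma\in\F$ the mapping $x+\gamma\,f(x)$ can permute $\F$ when $f:\F\to\FB$ has no linear translator.
For every fixed $q\ge3$ we find the order of magnitude of the maximum, and its exact value for almost all $n$.
For odd primes $q$ we use the recent solution of the strong cylinder conjecture to find the exact value for all $n\le q$, and for all but finitely many pairs $(q,n)$.
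\end{abstract}

\section{Introduction}

Fix a prime power $q$ and a mapping $f:\F\to\FB$. An element $\gamma\in\F^*$ is a {\em $b$-linear translator} of $f$ if $f(x+u\gamma)=f(x)+ub$ for all $x\in\F$ and $u\in\FB$. Together with $0$, the linear translators form an $\FB$-subspace $\Lambda(f)$. The main theorem of Kyureghyan \cite{kyureghyan} says that every $b$-linear translator with $b\ne-1$ belongs to
$$
P(f):=\{\gamma\in\F~|~x+\gamma\,f(x)\mbox{ permutes }\F\}.
$$
This sufficient condition has been extended in several ways, see for instance \cite{agw,qin-hong}. For $q=2$ it accounts for all non-zero elements of $P(f)$ \cite{charpin-kyureg}, but in general it does not \cite{kyureg-zieve}. We assume $q\ge3$ throughout and ask how much of the converse survives. Put
$$
N_q(n):=\max\{\,|P(f)|~:~f:\F\to\FB\mbox{ has no linear translator}\,\}.
$$
Thus $N_q(n)$ is the exact threshold above which the number of permutations forces a linear translator. In geometric terms, it is the largest number of directions not determined by a set of $q^n$ points of $AG(n+1,q)$ that is not a {\em cylinder}, that is, not a union of parallel lines.

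The number $N_q(1)$ is known from the direction theorems in the plane \cite{redei,ball}. For general $n$, linearity results are available when $|P(f)|$ exceeds roughly $q^n/2$, see Storme and Sziklai \cite{storme-sziklai} and Li, Pang, Yuan and Zeng \cite{lpyz}. For a prime $p$, the inequality $N_p(2)\le p-1$ is the weak cylinder conjecture of Ball \cite{ball-many}. By a theorem of Ball and Lavrauw \cite{ball-lavrauw} it follows from the strong cylinder conjecture, which was recently proved by Deng, Li and Zhang \cite{dlz}, see also Sziklai \cite{sziklai}. Graphs of polynomials of small degree had been treated by Bartoli and Giannoni \cite{bartoli-giannoni}.

This paper deals with arbitrary $n$. From now on, $k$ and $j$ are defined by
\begin{equation}\label{eq:kj}
k=\max\{i\ge0~|~q^i+i\le n\},\qquad j=n+1-q^k-k\ \ge1 .
\end{equation}
Section \ref{sec-rem} describes $P(f)$ through the Fourier spectrum of the graph of $f$. Section \ref{sec-fam} constructs mappings with no linear translator and a large set $P(f)$. In Section \ref{sec-up} we prove matching upper bounds. They give
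\begin{equation}\label{eq:intro-q}
N_q(n)=(q-1)^{n-k-1}\qquad\mbox{if }j\ge q\ln q,
\end{equation}
and for large $q$ the condition $j\ge q^{3/4}$ suffices. For fixed $q$ they also show that $N_q(n)$ has order of magnitude $(q-1)^n/n^{\log_q(q-1)}$. In Section \ref{sec-prime} we extend the weak cylinder conjecture to all dimensions and obtain, for odd primes $p$,
\begin{equation}\label{eq:intro-p}
N_p(n)=\left\{\begin{array}{ll}
(p-1)^{n-1}&\mbox{ if }2\le n\le p,\\[1mm]
\dfrac{(p-1)^{n-k}}{\min\{2^j,\,p-1\}}&\mbox{ if }n>p.
\end{array}\right.
\end{equation}
Our proofs of (\ref{eq:intro-q}) and (\ref{eq:intro-p}) leave out finitely many pairs $(q,n)$, which we call {\em exceptional}. These are the pairs with
\begin{equation}\label{eq:exc}
7\le q<q_0\quad\mbox{ and }\quad q<n<2q\ln q,
\end{equation}
where $q_0$ is the absolute constant of Proposition \ref{prop:large}. The strong cylinder theorem is used only in Section \ref{sec-prime}.

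\section{Remarks on the set $P(f)$}\label{sec-rem}

Let $W\ne0$ be a finite vector space over $\FB$. We call the one-dimensional subspaces of $W$ {\em directions}, and those of the dual space $W^*$ {\em points}. A direction is {\em free} for a set $T\subseteq W$ if every affine line with this direction meets $T$ exactly once. We write $U(T)$ for the set of free directions and call $T$ a {\em graph} if $U(T)\ne\emptyset$. A graph has $|W|/q$ elements.

A vector $w$ is a {\em period} of $T$ if $T+\FB w=T$. The periods form a subspace $K$, whose codimension $r$ is the {\em rank} of $T$. If $K=0$, then $T$ is {\em aperiodic}. The graphs of rank $1$ are the affine hyperplanes. The image $\overline T$ of a graph $T$ in $W/K$ is an aperiodic graph, and a direction is free for $T$ exactly if its image is a free direction of $\overline T$. Hence $|U(T)|=|K|\,|U(\overline T)|$. We put
$$
\rho(T):=|U(\overline T)|/(q-1)^{r-1}.
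$$

Let $T\subseteq W$ be a graph and $A$ a subspace of $W^*$, with annihilator $A^\perp\subseteq W$. Denote by $\Phi_A(x)$ the proportion of elements of $x+A^\perp$ that lie in $T$. For a point $\sigma$ put $g_\sigma=\Phi_\sigma-1/q$. The {\em spectrum} of $T$ is
$$
\Sigma=\Sigma(T):=\{\sigma~|~g_\sigma\ne0\}.
$$
We write $\Sigma\cap A$ and $\Sigma\setminus A$ for the sets of points of $\Sigma$ inside and outside $A$, and $\E$ for the average over $W$.

\begin{lemma}\label{lem:spec}
The functions $g_\sigma$ have mean zero and are pairwise orthogonal, and
\begin{equation}\label{eq:Phi}
\Phi_A=\frac1q+\sum_{\sigma\in\Sigma\cap A}g_\sigma .
\end{equation}
A vector $w\ne0$ spans a free direction of $T$ if and only if no point of $\Sigma$ vanishes on $w$. It is a period if and only if all points of $\Sigma$ vanish on $w$.
\end{lemma}
\begin{proof}
Let $\chi$ be a non-trivial additive character of $\FB$ and expand $1_T(x)=\sum_{\xi\in W^*}c_\xi\chi(\xi(x))$, where $c_0=1/q$. Averaging over the cosets of $A^\perp$ keeps precisely the terms with $\xi\in A$. This proves the first sentence. Now choose $A$ with $A^\perp=\FB w$. The direction of $w$ is free if and only if $\Phi_A=1/q$, and $w$ is a period if and only if $\Phi_A=1_T$.
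\end{proof}

In particular, the rank of $T$ is the dimension of the span of $\Sigma(T)$. The link with permutations is as follows.

\begin{proposition}\label{prop:dict}
For $f:\F\to\FB$ let $S_f=\{(x,f(x))~|~x\in\F\}$.
\begin{itemize}
\item[(a)] We have $\gamma\in P(f)$ if and only if $(-\gamma,1)$ spans a free direction of $S_f$.
\item[(b)] The non-zero periods of $S_f$ are the pairs $(\gamma,b)$ such that $\gamma$ is a $b$-linear translator of $f$.
\item[(c)] Every graph $T$ in a space of dimension $n+1$ is linearly equivalent to some $S_f$ with $|P(f)|=|U(T)|$.
\end{itemize}
Hence $N_q(n)$ is the largest number of free directions of an aperiodic graph in dimension $n+1$.
\end{proposition}
\begin{proof}
The lines with direction $(-\gamma,1)$ are the fibres of $(x,y)\mapsto x+\gamma y$, which gives (a). Part (b) restates the definition. For (c), take $\sigma\in\Sigma(T)$ and a free direction $\FB u$, and identify the ambient space $\ker\sigma\oplus\FB u$ with $\F\times\FB$. Then $T$ becomes some $S_f$. By Lemma \ref{lem:spec} no free direction lies in $\ker\sigma$, so all of them have the form in (a).
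\end{proof}

Factoring out the periods shows that the numbers $N_q(r)$ also govern the mappings that do have linear translators.

\begin{corollary}\label{cor:all}
For $1\le r\le n$, the maximum of $|P(f)|$ over all $f:\F\to\FB$ with $\dim\Lambda(f)=n-r$ equals $q^{n-r}N_q(r)$.
\end{corollary}

The next two lemmas express the identity $1_T^2=1_T$ in terms of the spectrum.

\begin{lemma}\label{lem:var}
Let $T\subseteq W$ be a graph and $A$ a proper subspace of $W^*$. Suppose that every subspace $A'\supset A$ with $\dim A'=\dim A+1$ contains at most $s$ points of $\Sigma\setminus A$. Then for all $x\in W$
$$
\Phi_A(x)-\Phi_A(x)^2\ \le\ s\sum_{\tau\in\Sigma\setminus A}\E g_\tau^2\ =\ s\,\E(\Phi_A-\Phi_A^2).
$$
\end{lemma}
\begin{proof}
The left side is the average of $(1_T-\Phi_A)^2=(\sum_{\tau\in\Sigma\setminus A}g_\tau)^2$ over $C=x+A^\perp$. A linear form outside $A$ takes all values equally often on $C$. Hence $g_\tau$ has mean zero and mean square $\E g_\tau^2$ on $C$. If $A+\tau\ne A+\tau'$, then $\tau$ and $\tau'$ are linearly independent on $A^\perp$, so $g_\tau$ and $g_{\tau'}$ are orthogonal on $C$. Group the points $\tau$ according to $A+\tau$ and apply the Cauchy--Schwarz inequality within each group. This gives the inequality. The equality follows from Lemma \ref{lem:spec}, since $\E\Phi_A=\E1_T^2$.
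\end{proof}

\begin{lemma}\label{lem:line}
Let $T$ be a graph of rank at least $2$, let $\sigma\in\Sigma$ and $M=\max\Phi_\sigma$. Then some two-dimensional subspace of $W^*$ through $\sigma$ contains at least $\max\{2,\,qM/2\}$ further points of $\Sigma$.
\end{lemma}
\begin{proof}
Let $s$ be the largest number of further points in such a subspace, and let $a_1,\dots,a_q\ge0$ be the values of $\Phi_\sigma$ on the cosets of $\ker\sigma$. Their sum is $1$, and $M<1$ because $T$ is not a hyperplane. Lemma \ref{lem:var} gives
$$
M(1-M)\le\frac sq\Big(1-\sum_i a_i^2\Big)\le\frac sq(1-M^2),
$$
so $s\ge qM/2$. If $s\le1$, then Lemma \ref{lem:var} shows that $a_i-a_i^2$ does not depend on $i$. Since $\sigma\in\Sigma$, we may assume $a_1\ne a_2$, and then $a_1+a_2=1$. Thus $a_3=0$, so all $a_i$ lie in $\{0,1\}$. This contradicts $M<1$.
\end{proof}

In a plane of prime order the bound $s\ge2$ reflects the known fact that no set has exactly two special directions, see \cite{kiss-somlai}.

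\section{Families of mappings without linear translators}\label{sec-fam}

In the following construction a few coordinates select which of the remaining ones is used. It is modelled on the address function from the theory of Boolean functions \cite{nisan-szegedy}.

\begin{lemma}\label{lem:glue}
Let $2\le m\le q^h$, and let $G_i\subseteq W_i$ be aperiodic graphs for $1\le i\le m$. Then there is an aperiodic graph in dimension $h+\sum_i\dim W_i$ with at least $(q-1)^{m-1}\prod_i|U(G_i)|$ free directions.
\end{lemma}
\begin{proof}
Choose a surjection $\iota:\FB^h\to\{1,\dots,m\}$ with $\iota^{-1}(1)=\{0\}$ and put
$$
S=\{(w_1,\dots,w_m,t)\in W_1\times\dots\times W_m\times\FB^h~|~w_{\iota(t)}\in G_{\iota(t)}\}.
$$
If each $u_i$ spans a free direction of $G_i$, then $(u_1,\dots,u_m,0)$ spans one of $S$. This gives the stated number. The fibre $T_t=\{w~|~(w,t)\in S\}$ has the period space $\{w~|~w_{\iota(t)}=0\}$. If $(w,t)$ is a period of $S$, then $T_t=T_0+w$, so $\iota(t)=1$ and $t=0$. Now $w$ is a period of every fibre, and hence $w=0$.
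\end{proof}

\begin{theorem}\label{th:lower}
Let $n\ge2$.
\begin{itemize}
\item[(a)] We have $N_q(n)\ge(q-1)^{n-k-1}$.
\item[(b)] If $k\ge1$ and $j\le q^k$, then $N_q(n)\ge(q-1)^{n-k-j}N_q(1)^j$.
\end{itemize}
\end{theorem}
\begin{proof}
The set $\{0\}\subset\FB$ is an aperiodic graph with one free direction. For (a), apply Lemma \ref{lem:glue} with $h=k+1$ to $m=n-k$ copies of it. Here $2\le m\le q^{k+1}$ by (\ref{eq:kj}). For (b), take $h=k$ and $m=q^k=n+1-k-j$. Let $j$ of the $G_i$ be aperiodic graphs in $\FB^2$ with $N_q(1)$ free directions, and let the others be $\{0\}$.
\end{proof}

\begin{ex}
Write the elements of $\F$ as $(x_2,\dots,x_{n-k},t)$ with $x_i\in\FB$ and $t\in\FB^{k+1}$. Up to a change of coordinates, the graph used in (a) is that of
$$
f(x,0)=0,\qquad f(x,t)=x_{\iota(t)}\quad\mbox{for }t\ne0 .
$$
Every $\gamma=(\gamma_2,\dots,\gamma_{n-k},0)$ with all $\gamma_i\ne-1$ lies in $P(f)$. If $\gamma\ne0$, it acts as a $b$-linear translator on each fibre $t=\mbox{const}$, but $b$ varies with $t$.
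\end{ex}

\section{Upper bounds}\label{sec-up}

In this section $S$ is an aperiodic graph in a space $V$ of dimension $n+1$, and $U=U(S)$. Let $V_0$ be the span of $U$, let $\kappa$ be its codimension, and let $d_0=n+1-\kappa$ be its dimension. For a subspace $W$ of $V$, let $U_W$ be the set of directions of $U$ lying in $W$. For $1\le d\le n+1$ put
$$
\psi(d):=(q-1)^{1-d}\max_{\dim W=d}|U_W| ,
$$
and call $W$ {\em extremal} if it attains this maximum. An extremal subspace has $U_W\ne\emptyset$, and for $d\le d_0$ it can be chosen inside $V_0$. Note that
\begin{equation}\label{eq:U}
|U|=(q-1)^{n-\kappa}\,\psi(d_0).
\end{equation}
The sets $(S-x)\cap W$ with $x\in V$ are the {\em $W$-sections} of $S$. Every direction of $U_W$ is free for each of them.

\begin{lemma}\label{lem:red}
Let $W\subseteq V$ be a subspace of dimension $d$ with $U_W\ne\emptyset$.
\begin{itemize}
\item[(a)] Let $A\subseteq W^*$ have dimension $a$, and let $B$ be a non-empty set of points of $A$, none of which vanishes on a direction of $U_W$. Let $c$ be the number of directions of $W/A^\perp$ on which no point of $B$ vanishes. Then
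$$
|U_W|\le c\,(q-1)^{d-a}\,\psi(d-a+1).
$$
\item[(b)] We have $1=\psi(1)\ge\psi(2)\ge\dots\ge\psi(n+1)$.
\item[(c)] If $T$ is a $W$-section of rank $r$, then
$$
(q-1)^{1-d}\,|U_W|\le\rho(T)\,\psi(d-r+1)\le\rho(T).
$$
\end{itemize}
\end{lemma}
\begin{proof}
The preimages in $W$ of the $c$ directions have dimension $d-a+1$ and together contain $U_W$. This proves (a). For (b), let $W$ be extremal with $d\ge2$. As $\Sigma(S)$ spans $V^*$, two of its points have independent restrictions to $W$. Apply (a) to these, with $a=2$ and $c=q-1$. For (c), take $B=\Sigma(T)$ and let $A$ be its span, so that $a=r$ and $c=|U(\overline T)|$.
\end{proof}

In the construction of Theorem \ref{th:lower}\,(a) all fibres are hyperplanes. The next lemma limits the dimension in which this can happen, and it is the source of the parameter $k$.

\begin{lemma}\label{lem:conn}
If $U_W\ne\emptyset$ and $\dim W>q^\kappa$, then some $W$-section has rank at least $2$.
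\end{lemma}
\begin{proof}
Otherwise every $T_x=(S-x)\cap W$ is an affine hyperplane of $W$. If $u$ spans a direction of $U$, then $S\cap(S-u)=\emptyset$. Thus $T_x$ and $T_{x+u}$ are disjoint, and hence parallel. Such vectors $u$ generate $V_0$ additively, so the period space of $T_x$ depends only on $x+V_0$. These period spaces are therefore at most $q^\kappa$ hyperplanes of $W$, and they share a vector $w\ne0$. For $x\in S$ we have $0\in T_x$, so $x+\FB w\subseteq S$. Thus $w$ is a period of $S$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:theta}
Put $\theta=(q-2)/(q-1)$. Then $\psi(d)\le\theta\,\psi(d-1)$ for $q^\kappa<d\le n+1$. In particular, $\rho(S)\le\theta^{\,n}$ if $\kappa=0$.
\end{proposition}
\begin{proof}
Let $W$ be extremal of dimension $d$. By Lemmas \ref{lem:conn} and \ref{lem:line}, the spectrum of some $W$-section has three points in a two-dimensional subspace. Apply Lemma \ref{lem:red}\,(a) with $a=2$ and $c=q-2$.
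\end{proof}

For large $q$ we need a faster decay of $\psi$. We obtain it from subspaces that contain many more points of the spectrum. The first step uses positivity of moments as in Kelley and Meka \cite{kelley-meka}. The passage from moments to a subspace of small dimension is in the spirit of Bateman and Katz \cite{bateman-katz}.

\begin{lemma}\label{lem:moment}
Let $T\subseteq W$ be a graph such that a proportion at least $\delta$ of the vectors of $W$ span free directions. Let $b$ be a positive integer with $2^{b-1}\delta\ge(3/2)^b$. Then for every probability measure $\mu$ on $\Sigma(T)$ there is a subspace of $W^*$ of dimension at most $b$ and measure at least $1/(2q)$.
\end{lemma}
\begin{proof}
For $v\in W$ put
$$
Y(v)=q\,\mu\{\sigma~|~\sigma(v)=0\}-1=\sum_\sigma\mu(\sigma)\sum_{0\ne\xi\in\sigma}\chi(\xi(v)).
$$
The Fourier coefficients of $Y$ are non-negative, so $\E Y^i\ge0$ for all $i$. If $v$ spans a free direction, then $Y(v)=-1$. Hence $\E Y^i\ge\delta$ for even $i$, and $\E(1+Y)^b\ge2^{b-1}\delta\ge(3/2)^b$.

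On the other hand, draw $\sigma_1,\dots,\sigma_b$ independently from $\mu$. Then $\E(1+Y)^b$ is the expected value of $q^{\,b-\dim(\sigma_1+\dots+\sigma_b)}$. The exponent counts the $\sigma_i$ lying in the span of their predecessors. If $\varepsilon$ is the largest measure of a subspace of dimension at most $b$, this expected value is therefore at most $(1+(q-1)\varepsilon)^b$. So $(q-1)\varepsilon\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $q$ be sufficiently large. Let $T\subseteq W$ be a graph of rank at least $2$ such that a proportion at least $q^{-5}$ of the vectors of $W$ span free directions. Then there is a subspace $A$ of $W^*$ with
$$
2\le\dim A\le q^{2/5}\quad\mbox{ and }\quad|\Sigma\cap A|\ge\tfrac14\,q^{3/10}\dim A .
$$
\end{lemma}
\begin{proof}
Put $L=q^{3/10}$ and $D=q^{2/5}$, so that $L^2D=q$. Call a subspace {\em small} if its dimension is at most $D$. Suppose the statement fails. Then two-dimensional subspaces contain fewer than $L/2$ points of $\Sigma$, and Lemma \ref{lem:line} gives $\Phi_\sigma\le L/q$ for all $\sigma\in\Sigma$. Moreover, every small $A$ satisfies
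\begin{equation}\label{eq:few}
|\Sigma\cap A|\le LD/4 .
\end{equation}
By (\ref{eq:Phi}) it follows that $\Phi_A\le1/q+1/4\le1/2$. Consequently
\begin{equation}\label{eq:half}
\Phi_A-\Phi_A^2\ge\frac{\Phi_A}2\quad\mbox{ and }\quad
\frac1{2q}\le\E(\Phi_A-\Phi_A^2)=\sum_{\tau\in\Sigma\setminus A}\E g_\tau^2\le\frac1q .
\end{equation}

Choose $b=O(\log q)$ as in Lemma \ref{lem:moment} for $\delta=q^{-5}$. Given a small $A$, apply that lemma to the measure on $\Sigma\setminus A$ proportional to $\E g_\tau^2$, and add the resulting subspace to $A$. The dimension grows by at most $b$. By (\ref{eq:Phi}) and (\ref{eq:half}), the number $\E\Phi_A^2$ grows by at least $1/(4q^2)$. We start from $A=0$ and do this $\lceil8L\rceil$ times. Since $b\lceil8L\rceil\le D/2$ for large $q$, we reach a subspace $A_0$ with $\dim A_0\le D/2$ and $\E\Phi_{A_0}^2\ge2L/q^2$.

Every small $A\supseteq A_0$ now has $\max\Phi_A\ge q\,\E\Phi_A^2\ge2L/q$. By (\ref{eq:half}) and Lemma \ref{lem:var}, such an $A$ is a proper subspace and can be enlarged by one dimension so as to gain at least $L$ points of $\Sigma$. After $\lfloor D/2\rfloor$ enlargements of $A_0$ we have a small subspace that violates (\ref{eq:few}).
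\end{proof}

\begin{proposition}\label{prop:large}
There is an absolute constant $q_0\ge7$ such that $\psi(d_0)\le q^{-2}$ whenever $q\ge q_0$ and $d_0\ge q^\kappa+q^{3/4}$.
\end{proposition}
\begin{proof}
Suppose that $\psi(d_0)>q^{-2}$. Let $W\subseteq V_0$ be extremal of dimension $d$, where $q^\kappa<d\le d_0$. By Lemma \ref{lem:conn} there is a section $T=(S-x)\cap W$ of rank $r\ge2$. Let $r_0$ be the rank of $T_0=(S-x)\cap V_0$. Periods of $T_0$ lying in $W$ are periods of $T$, so $r\le r_0$.

The free directions of $T_0$ span $V_0$. Hence Proposition \ref{prop:theta}, applied to $\overline{T_0}$, gives $\rho(T_0)\le\theta^{r_0-1}$. By Lemma \ref{lem:red}, both $\rho(T_0)$ and $\rho(T)$ exceed $q^{-2}$. Thus $\theta^{r_0}\ge q^{-3}$, and the proportion of vectors of $W$ that span free directions of $T$ is
$$
\rho(T)(1-1/q)^r\ge q^{-2}\theta^{r_0}\ge q^{-5}.
$$

Take $A$ from Lemma \ref{lem:dense} and put $a=\dim A$, $B=\Sigma(T)\cap A$ and $s=|B|$. Let $X$ be the number of points of $B$ vanishing on a random vector of $W/A^\perp$. Then $X$ has mean $s/q$ and mean square $s/q+s(s-1)/q^2$. By the Cauchy--Schwarz inequality, the probability that $X=0$ is at most $(1+s/(q-1))^{-1}$. Put $y=aq^{-7/10}/4$. As $y\le s/(q-1)$ and $y\le1$, this probability is at most $\exp(-y/2)$. So for large $q$ the number $c$ of Lemma \ref{lem:red}\,(a) satisfies
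$$
\frac c{(q-1)^{a-1}}\le\Big(\frac q{q-1}\Big)^a\exp(-y/2)\le\eta^a,\qquad\mbox{where }\eta=\exp(-q^{-7/10}/10).
$$
Therefore $\psi(d)\le\eta^a\psi(d-a+1)$ with $2\le a\le d$. By induction, $\psi(d)\le\eta^{d-q^\kappa}$ for all $d\le d_0$, the cases $d\le q^\kappa$ being trivial. Hence $\psi(d_0)\le\exp(-q^{1/20}/10)$. This is less than $q^{-2}$ for large $q$, a contradiction.
\end{proof}

It remains to compare the possible values of $\kappa$.

\begin{lemma}\label{lem:kappa}
Let $n\ge2$, let $(q,n)$ be non-exceptional, and suppose that $|U|>(q-1)^{n-k-1}$. Then $\kappa=k$, or else $q\le5$ and $(k,\kappa)=(1,0)$. In both cases
$$
|U|\le(q-1)^{n-k}\,\psi(q^\kappa+j).
$$
\end{lemma}
\begin{proof}
By (\ref{eq:U}) we have $\kappa\le k$. If $\kappa=k$, then $d_0=q^k+j$ and the inequality is (\ref{eq:U}).

Let $\kappa<k$ and $k\ge2$. Then $d_0-q^\kappa\ge(q-1)q^{k-1}$, so $\psi(d_0)\le\exp(-q^{k-1})$ by Proposition \ref{prop:theta}. From $q\ge3\ln(q-1)$ we get $q^{k-1}\ge(k+1)\ln(q-1)$. Thus $|U|\le(q-1)^{n-k-1}$, contrary to the assumption.

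Finally let $(k,\kappa)=(1,0)$, so that $n=q+j$ and $d_0=n+1$. If $q\ge7$, then $q\ge q_0$ or $n\ge2q\ln q$ by (\ref{eq:exc}). Proposition \ref{prop:large} in the first case and Proposition \ref{prop:theta} in the second give $\psi(d_0)\le q^{-2}$, again contrary to the assumption. For $q=3,4,5$ we have $\theta^q\le1/(q-1)$, and so
$$
|U|\le(q-1)^n\theta^q\,\psi(1+j)\le(q-1)^{n-1}\psi(1+j).
$$
\end{proof}

\begin{theorem}\label{th:general}
Let $n\ge2$ and let $(q,n)$ be non-exceptional. Then
$$
(q-1)^{n-k-1}\ \le\ N_q(n)\ \le\ (q-1)^{n-k}\max\Big\{\Big(\frac{q-2}{q-1}\Big)^{j},\ \frac1{q-1}\Big\}.
$$
Moreover, $N_q(n)=(q-1)^{n-k-1}$ if $j\ge q\ln q$, and also if $q\ge q_0$ and $j\ge q^{3/4}$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{th:lower}. The upper bound follows from Lemma \ref{lem:kappa}, because $\psi(q^\kappa+j)\le\theta^j$. For $j\ge q\ln q$ the two bounds coincide. Let $q\ge q_0$ and $j\ge q^{3/4}$. If $|U|>(q-1)^{n-k-1}$, then $\kappa=k$ and $d_0=q^\kappa+j$. Now (\ref{eq:U}) and Proposition \ref{prop:large} give a contradiction.
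\end{proof}

For fixed $q$ we have $k=\log_qn+O(1)$, which gives the order of magnitude stated in the introduction. Only $O(\log x)$ integers $n\le x$ have $j<q\ln q$, so the exact value is obtained for almost all $n$.

\begin{ex}
For $q=3$ the two bounds of Theorem \ref{th:general} always coincide. For $q=4$ they coincide if $j\ge3$, and the upper bound is attained for $j\le2$ as well. Indeed, let $Tr$ be the trace from ${\mathbb F}_4$ to ${\mathbb F}_2$. The mappings $Tr(x)$ on ${\mathbb F}_4$ and $Tr(x_1)Tr(x_2)$ on ${\mathbb F}_4^2$ have no linear translator over ${\mathbb F}_4$. Their sets $P(f)$ contain ${\mathbb F}_2$ and ${\mathbb F}_2^2$, respectively. The second mapping settles $n=2$. The first, with Theorem \ref{th:lower}\,(b), settles $k\ge1$.
\end{ex}

\begin{remark}
For all $q\ge3$ and $n\ge1$ we have $N_q(n)\le(q-1)^{n-1}N_q(1)$. For $\kappa\ge1$ this follows from (\ref{eq:U}), and for $\kappa=0$ Lemma \ref{lem:conn} gives $\psi(2)\le N_q(1)/(q-1)$. By Corollary \ref{cor:all}, the largest value of $|P(f)|$ for non-affine $f$ is therefore $q^{n-1}N_q(1)$. This is the number asked for in \cite[Problem 2.1]{lpyz}; compare also \cite{storme-sziklai}.
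\end{remark}

\section{Further bounds over prime fields}\label{sec-prime}

Now let $q=p$ be an odd prime. We use two known results. The first is due to R\'edei and Megyesi. The second is the strong cylinder theorem, whose proof is at present available as a preprint.

\begin{theorem}[\cite{redei,lovasz-schrijver}]\label{th:redei}
A set of $p$ non-collinear points in $\FP^2$ determines at least $(p+3)/2$ directions, with equality for the graph of $x^{(p+1)/2}$. In other words, $N_p(1)=(p-1)/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{dlz}}]\label{th:cyl}
A set of $p^2$ points in $\FP^3$ that meets every affine plane in a multiple of $p$ points is a union of $p$ parallel lines.
\end{theorem}

By a {\em plane} we always mean an affine subspace of dimension two. A plane is {\em regular} for $S$ if it meets $S$ in a multiple of $p$ points, and {\em irregular} otherwise.

\begin{lemma}\label{lem:irr}
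A graph over $\FP$ has an irregular plane if and only if its rank is at least $3$.
\end{lemma}
\begin{proof}
Let the rank be at most $2$. If a plane is parallel to a non-zero period, it meets the graph in a union of parallel lines. Otherwise it maps bijectively onto the quotient by the period space, and meets the graph in exactly $p$ points.

For the converse we restrict to a complement of the period space. So we may assume that the graph is $S_f$, where $n\ge2$ and $f$ has no linear translator. Suppose that all planes are regular. For each plane $\pi$ in the domain of $f$, Theorem \ref{th:cyl} applies to the graph of $f$ on $\pi$. It shows that $f=h(s)+ct$ in suitable affine coordinates $(s,t)$ on $\pi$. Either $f$ is affine on $\pi$, or the lines $s=\mbox{const}$ are the only lines of $\pi$ on which $f$ is affine. In both cases, if $f$ is affine on one line of $\pi$ with direction vector $w$, then $f(x+w)-f(x)$ is constant on $\pi$.

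Now fix a line $\ell$ on which $f$ is affine, with direction vector $w$. The planes through $\ell$ cover the domain, so $f(x+w)-f(x)$ is constant everywhere. As $p$ is prime, $w$ is a linear translator of $f$, a contradiction.
\end{proof}

To use induction on the dimension we need an irregular plane in a special position.

\begin{lemma}\label{lem:two}
Let $S$ be an aperiodic graph in a space $V$ of dimension at least $4$ over $\FP$, and suppose that some plane through $0$ is irregular. Then there is an irregular plane through $0$ on which two distinct points of $\Sigma(S)$ vanish.
\end{lemma}
\begin{proof}
By (\ref{eq:Phi}), every subspace $Z$ of $V$ satisfies
\begin{equation}\label{eq:dens}
\frac{|S\cap Z|}{|Z|}=\frac1p+\sum_{\sigma\in\Sigma,\ \sigma(Z)=0}g_\sigma(0).
\end{equation}
Suppose the statement fails, and let $E_0$ be an irregular plane through $0$. By (\ref{eq:dens}) some $\sigma\in\Sigma$ vanishes on $E_0$, and by assumption it is unique. Choose a three-dimensional subspace $Z$ with $E_0\subset Z\subseteq\ker\sigma$, and put $m=|S\cap E_0|$. The point $\sigma$ is the only point of $\Sigma$ vanishing on $Z$, and also the only one vanishing on any irregular plane $E$ with $0\in E\subset Z$. So (\ref{eq:dens}) gives $|S\cap Z|=pm$ and $|S\cap E|=m$ for all such $E$.

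We view the two-dimensional subspaces of $Z$ as the lines of a projective plane. For $0\ne w\in Z$, summing over the $p+1$ lines through $w$ gives
$$
\sum_{E\ni w}|S\cap E|=|S\cap Z|+p\,|S\cap\FP w|\equiv0\pmod p .
$$
Since $p\nmid m$, the number of irregular lines through $w$ is $0$ or $p$. Thus through each $w$ either exactly one line is regular, or all are. In particular there are two regular lines. They meet in some $w_0$, and all lines through $w_0$ are regular. If a regular line missed $w_0$, each of its elements would lie on two regular lines. Then all lines would be regular, including $E_0$. Hence every regular line contains $w_0$.

Let $\tau\in\Sigma$ with $\tau\ne\sigma$. Both $\sigma$ and $\tau$ vanish on the two-dimensional subspace $Z\cap\ker\tau$, so it is regular and $\tau(w_0)=0$. Also $\sigma(w_0)=0$. By Lemma \ref{lem:spec}, $w_0$ is a period of $S$, a contradiction.
\end{proof}

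The case $n=2$ of the next theorem is the weak cylinder conjecture. The theorem has no exceptional pairs.

\begin{theorem}\label{th:weak}
Let $p$ be an odd prime and $n\ge2$. Then $N_p(n)\le(p-1)^{n-1}$. Equivalently, $\rho(T)\le1/(p-1)$ for every graph $T$ of rank at least $3$.
\end{theorem}
\begin{proof}
We use induction on $n$. Let $S$ be an aperiodic graph in a space $V$ of dimension $n+1$. By Lemma \ref{lem:irr} we may translate $S$ so that some plane through $0$ is irregular.

For $n=2$ we recall why the bound of \cite{ball-lavrauw} holds. The form $R(\xi)=\sum_{x\in S}\xi(x)^{p-1}$ on $V^*$ has degree $p-1$, and $R(\xi)\equiv-|S\cap\ker\xi|\pmod p$. So $R\ne0$. If $u$ spans a free direction, then $R$ vanishes at all $p+1$ points of the projective line $\xi(u)=0$, and hence $\xi(u)$ divides $R$. Therefore $|U(S)|\le p-1$.

For $n\ge3$, let $E$ be the plane given by Lemma \ref{lem:two}, and let $\xi_1,\xi_2$ span two points of $\Sigma(S)$ that vanish on it. By Lemma \ref{lem:spec}, each free direction lies in one of the $p-1$ hyperplanes $H=\ker(\xi_1-c\,\xi_2)$ with $c\ne0$. All of them contain $E$. If $U_H\ne\emptyset$, then $S\cap H$ is a graph in $H$, and its rank lies between $3$ and $n$ by Lemma \ref{lem:irr}. The induction hypothesis and Lemma \ref{lem:red}\,(c) give $|U_H|\le(p-1)^{n-2}$. Summing over $H$ completes the proof.
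\end{proof}

\begin{theorem}\label{th:prime}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] If $2\le n\le p$, then $N_p(n)=(p-1)^{n-1}$.
\item[(b)] If $n>p$ and $(p,n)$ is not exceptional, then
$$
N_p(n)=\frac{(p-1)^{n-k}}{\min\{2^j,\,p-1\}}.
$$
\end{itemize}
\end{theorem}
\begin{proof}
In (a) we have $k=0$, so Theorems \ref{th:lower}\,(a) and \ref{th:weak} give the result.

In (b) we have $k\ge1$. If $2^j\ge p-1$, the lower bound is Theorem \ref{th:lower}\,(a). Otherwise $j\le p^k$, and it follows from Theorems \ref{th:lower}\,(b) and \ref{th:redei}. By Lemma \ref{lem:kappa}, the upper bound follows once we show that
$$
\psi(p^\kappa+i)\le\frac1{\min\{2^i,\,p-1\}}\qquad\mbox{for }0\le i\le n+1-p^\kappa .
$$
This is clear for $i=0$. For $i\ge1$, let $W$ be extremal of dimension $d=p^\kappa+i$. By Lemma \ref{lem:conn} there is a $W$-section $T$ of rank at least $2$. If the rank is $2$, then $\rho(T)\le1/2$ by Theorem \ref{th:redei}, and Lemma \ref{lem:red}\,(c) gives $\psi(d)\le\psi(d-1)/2$. If the rank is larger, the same lemma and Theorem \ref{th:weak} give $\psi(d)\le1/(p-1)$. The claim follows by induction on $i$.
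\end{proof}

\begin{remark}
Theorems \ref{th:redei} and \ref{th:prime} determine $N_p(n)$ for every $n$ when $p\le5$ or $p\ge q_0$. The constant $q_0$ is effective but very large. We expect the formula in (b) to hold for the exceptional pairs too, but have not proved this. For those pairs it is still a lower bound, and Theorem \ref{th:weak} shows that it is correct up to a factor of at most $p-1$.

For composite $q>4$ the exact value remains open for small $j$ and for the exceptional pairs. The exponent $3/4$ in Theorem \ref{th:general} cannot be lowered below $1/2$. Indeed, if $q$ is a square, the trace onto ${\mathbb F}_{\sqrt q}$ shows that $N_q(1)\ge q-\sqrt q$. Theorem \ref{th:lower}\,(b) then gives $N_q(n)>(q-1)^{n-k-1}$ for $k\ge1$ and $j\le\sqrt q$.
\end{remark}

\end{document}
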